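\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Ran}{\mathcal{A}_\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Sharp Phase Transition for the Spatial Maki--Thompson Model\\ on Graphs of Small Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
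We study the phase transition of the spatial Maki--Thompson rumor model. The process is not attractive, and on graphs with cycles it is not clear that survival and extinction are separated by a single critical value.

We prove that they are on every transitive graph whose spectral radius is below a universal constant. In particular, this holds on some Cayley graph of every finitely generated nonamenable group. The rumor survives when the ratio of the stifling to the transmission rate is below the critical value and dies out at that value. Above it, the range has finite mean and its radius has an exponential tail. The survival probability, the mean size of the range and the critical size distribution have the mean-field exponents $\beta=\gamma=1$ and $\delta=2$. The critical ratio divided by the degree tends to an explicit constant, approximately $0.642$, as the spectral radius tends to zero.

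The proof uses no correlation inequality. It rests on a Russo formula with terms of both signs, in which the terms of the wrong sign are controlled by the bridges of a dominating branching random walk.
\end{abstract}

\noindent\textbf{Keywords:} Maki--Thompson rumor model; non-attractive particle systems; sharp phase transition; critical exponents; nonamenable graphs.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 60K35 \textit{(secondary: 60J80; 82C22; 82C27)}.

\section{Introduction}

In the rumor model of Maki and Thompson \cite{MT}, a spreader passes the rumor to ignorant individuals and falls silent upon contacting someone who has already heard it. Like the earlier model of Daley and Kendall \cite{DK}, it was formulated for a homogeneously mixing population. In that setting the final outcome obeys a law of large numbers and a central limit theorem \cite{Sudbury,Watson}.

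On an infinite graph the first question is whether the rumor survives. Coletti, Rodr\'iguez and Schinazi \cite{CRS} gave sufficient conditions for survival and for extinction in a variant with forgetting on $\mathbb Z^d$. Junior, Rodr\'iguez and Speroto \cite{JRS} treated regular trees, where the process is a branching process. Our starting point is the work of Ara\'ujo, Machado, Coletti and Luiz \cite{AMCL} on graphs of bounded degree. Let $\rho$ be the ratio of the stifling rate to the transmission rate, and let $\Delta$ be the degree. They prove extinction when $\rho$ exceeds a threshold of order $\Delta$. On Cayley graphs of superlinear growth, they prove survival when $\rho$ is below a threshold of order $1/(\Delta\log\Delta)$.

These results produce two phases, but not a critical point. The obstacle is that the process is not attractive. Stifling one spreader may protect another, whose neighborhood would otherwise have been informed, so a larger stifling rate may help the rumor. In related growth models such effects do destroy the critical point. On suitable graphs, survival is not monotone for first passage percolation in a hostile environment \cite{CS}, nor for the zombie infection model \cite{BBM}. To our knowledge, the existence of a critical point for the Maki--Thompson model has not been proved on any transitive graph that contains a cycle.

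We prove that a critical point exists, and describe the behavior near it, on all transitive graphs whose spectral radius is below a universal constant. No assumption is made on girth or unimodularity. The transition is sharp and continuous, and its exponents are those of a branching process. By a theorem of Thom \cite{Thom}, every finitely generated nonamenable group has a Cayley graph in this class. The hypothesis forces nonamenability and large degree. We therefore obtain nothing on $\mathbb Z^d$ or on other graphs of polynomial growth, where the existence of a critical point remains open.

The proof has two independent parts. In the first, $\rho$ is of order $\Delta$. We realize the rumor inside a branching random walk and join two particles by a link whenever they are close enough to interact. The bridges of the resulting graph cut it into blocks, and the process starts afresh at each bridge. Stifling a spreader can help the rumor only if that spreader lies in a block containing a link. We show that the total contribution of such spreaders to the derivative in $\rho$ is a small fraction of the contribution of the bridges. The estimate is multiplicative, so it remains effective arbitrarily close to the critical point.

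In the second part, $\rho$ is much smaller than $\Delta$. The branching random walk may then be recurrent, and is of no use. We exclude a return to extinction by a counting argument. Each informed vertex is stifled only once, and this limits how strongly the transmissions can concentrate. The spectral gap then shows that a typical vertex of a finite range would have too few informed neighbors to have been stifled in time.

Several ideas come from percolation theory. The use of a ghost field and of differential inequalities is due to Aizenman and Barsky \cite{AB}. Our inequality \eqref{eq:A} is an analogue of the reversed inequalities obtained under the triangle condition in \cite{AN,BA}, and our blocks resemble the sausages of the lace expansion \cite{HS}. Inequality \eqref{eq:C} is a differential form of the entropy bounds in \cite{DM,Hutchcroft}. The use of the spectral radius as a small parameter goes back to \cite{BS,PS}. The closest analogues of our theorems are those of Schonmann \cite{Schonmann} for percolation, the Ising model and the contact process on highly nonamenable graphs, and of Nachmias and Peres \cite{NP} for percolation on nonamenable graphs of large girth. All of these models are monotone, so the existence of the critical point is not at issue there.

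\medskip
\textbf{Organization of the paper.} Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:tools} develops the block decomposition and a martingale criterion for survival. Section~\ref{sec:survival} proves survival for small stifling rates and confines the transition to a short interval. Section~\ref{sec:critical} derives the differential inequalities and completes the proofs.

\section{Model and Main Results}\label{sec:model}

\subsection{The Spatial Maki--Thompson Model}

Let $G=(V,E)$ be an infinite, connected, $\Delta$-regular graph with a distinguished vertex $o$. Let $\A$ be its adjacency operator on $\ell^2(V)$, and let $P=\A/\Delta$. The \emph{spectral radius} of $G$ is $r=r(G):=\|P\|$. The graph is \emph{transitive} if its automorphism group acts transitively on $V$.

Each vertex is ignorant, a spreader or a stifler. Spreaders and stiflers are called \emph{informed}. Given $\lambda,\alpha>0$, the transitions at a vertex are
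\[
\begin{array}{ll}
\text{ignorant}\to\text{spreader} & \text{at rate }\lambda\times(\text{number of spreader neighbors}),\\[2pt]
\text{spreader}\to\text{stifler} & \text{at rate }\alpha\times(\text{number of informed neighbors}).
\end{array}
\]
We call them infections and stiflings. Initially $o$ is a spreader and all other vertices are ignorant. Let $S_t$ be the set of spreaders at time $t$, and let $\tau$ be the first time at which it is empty. The \emph{range} $\Ran$ is the set of vertices that are ever informed.

The process does not explode, and every spreader is eventually stifled \cite[Proposition~2.5]{AMCL}. Thus $\tau=\infty$ if and only if $\Ran$ is infinite, almost surely. The law of $\Ran$ depends only on $\rho:=\alpha/\lambda$, and we set
\[
\theta(\rho):=\Prob(\tau=\infty),\qquad \chi(\rho):=\E|\Ran|.
\]

Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

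\subsection{The Critical Point}

For $a>0$, set
\[
m(a):=\sum_{k\ge1}\prod_{j=1}^{k}\frac1{1+ja}.
\]
This function is smooth with negative derivative. Let $a_*\approx0.642$ be the solution of $m(a_*)=1$.

\begin{theorem}[Existence and sharpness of the phase transition]\label{thm:main}
There is a universal constant $r_0>0$ with the following property. For every transitive graph $G$ with $r(G)\le r_0$, there exists $\rho_c\in(0,\infty)$ such that:
\begin{enumerate}
\item[(i)] $\theta(\rho)>0$ for every $\rho<\rho_c$, and $\theta(\rho)=0$ for every $\rho\ge\rho_c$;
\item[(ii)] for every $\rho>\rho_c$, we have $\chi(\rho)<\infty$, and the probability that $\Ran$ contains a vertex at distance $n$ from $o$ decays exponentially in $n$;
\item[(iii)] $|\rho_c/\Delta-a_*|\le C\,r(G)^{1/12}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mean-field critical behavior]\label{thm:exponents}
In the setting of Theorem~\ref{thm:main},
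\begin{align*}
\theta(\rho)&\asymp\frac{\rho_c-\rho}{\Delta} &&\text{for }\rho_c-\Delta/4\le\rho<\rho_c,\\
\chi(\rho)&\asymp\frac{\Delta}{\rho-\rho_c} &&\text{for }\rho_c<\rho\le\rho_c+\Delta/4,\\
\Prob(|\Ran|\ge n)&\asymp n^{-1/2} &&\text{for $\rho=\rho_c$ and $n\ge1$}.
\end{align*}
\end{theorem}

We make no attempt to optimize $r_0$. The theorems apply, for example, to the Cartesian product of a $k$-regular tree with any transitive graph of degree at most $ck$, such as $\mathbb Z^d$ with $2d\le ck$, once $k$ is large.

Thom \cite[Theorem~1]{Thom} proved that every finitely generated nonamenable group has finite symmetric generating sets of arbitrarily small spectral radius. This gives the following consequence.

\begin{corollary}[Nonamenable groups]
Every finitely generated nonamenable group has a Cayley graph on which the conclusions of Theorems~\ref{thm:main} and~\ref{thm:exponents} hold.
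\end{corollary}

\subsection{Survival on Regular Graphs}

Since there is no monotone coupling, survival near $\rho_c$ says nothing about smaller values of $\rho$. These are covered by the next result, which does not require transitivity.

\begin{theorem}[Survival up to ratios of the order of the degree]\label{thm:survival}
Let $G$ be an infinite, connected, $\Delta$-regular graph with $r(G)\le10^{-3}$. Then $\theta(\rho)>0$ for every $\rho\le10^{-6}\Delta$.
\end{theorem}

The order $\Delta$ is optimal, since \cite[Theorem~2.2]{AMCL} gives extinction for $\rho>\Delta$.

\medskip
From now on we rescale time so that
\[
\lambda=1/\Delta,\qquad \alpha=a:=\rho/\Delta .
\]
A spreader then calls a uniformly chosen neighbor at rate one, and infects that neighbor if it is ignorant.

\section{Geometric and Probabilistic Tools}\label{sec:tools}

Except in Subsections~\ref{sub:compensated} and~\ref{sub:small}, $G$ is transitive with $r\le r_0$. Unless stated otherwise, $a$ belongs to
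\[
\mathcal I:=[10^{-6},2].
\]
We put $\kappa:=1+1/a$, so that $3/2\le\kappa\le C$.

\subsection{A Tree-Indexed Construction}\label{sub:tree}

We build a random tree $\T$ of \emph{particles}, with root $\varnothing$ born at time zero. Each particle $v$ carries independent Poisson processes, indexed by its age: a process of \emph{calls} of rate $1$ and, for each $k\ge1$, a process of \emph{marks of level $k$} of rate $a$. We refer to these as the clocks of $v$.

Let $\ell_v$ be the age of $v$ at its first mark of level $1$. Each call before age $\ell_v$ gives birth to a child. The number $c_v$ of children is geometric, with
\[
\Prob(c_v=0)=1/\kappa,\qquad \E c_v=1/a,\qquad \E[c_v(c_v-1)]=2/a^2 .
\]
The root is placed at $o$, and each child is placed at an independent uniform neighbor of the site of its parent. Finally, each particle other than the root is \emph{green} with probability $q$, independently of everything else. We write $|v|$ for the generation of $v$.

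We now decide, in chronological order, which particles are \emph{realized} and when they are \emph{active}.
\begin{itemize}
\item The root is realized. Any other particle is realized if, at its birth, its parent is active and no realized particle occupies its site.
\item Let $n_t(v)$ be the number of realized particles born by time $t$ at sites adjacent to that of $v$, increased by one if $v$ is the root. A realized particle $v$ is active from its birth until the first time $t$ at which it has a mark of level at most $n_t(v)$.
\end{itemize}
Every realized particle has $n_t(v)\ge1$, so it is inactive after age $\ell_v$. Regard the sites of realized particles as informed, and those of active particles as spreaders. This gives the Maki--Thompson process, except that $o$ behaves as if it had one extra informed neighbor. We call it the \emph{planted process}.

Let $Z$ be the number of realized particles other than the root, and let $H$ be the event that some realized particle is green. For $q\in(0,1)$, set
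\[
M=M(a,q):=\Prob(H)=1-\E(1-q)^Z,\qquad \vartheta(a):=\Prob(Z=\infty)=\lim_{q\downarrow0}M(a,q).
\]
The first child of the root, if there is one, is always realized. Hence
\begin{equation}\label{eq:Mq}
M\ge\frac{q}{1+a}\ge\frac q3 .
\end{equation}
The event $\{Z=n\}$ is a finite union of sequences of $2n+1$ transitions, and the probability of each transition has logarithmic derivative in $a$ bounded by $1/a$ in absolute value. Thus $M$ is continuously differentiable on $(0,\infty)\times(0,1)$.

To recover the original process, let $n_t(\varnothing)$ instead be the maximum of $1$ and the number of realized particles adjacent to the root. We call this the \emph{unplanted rule}. Under this rule the root has a child with probability $1/(1+a)$. Conditionally on that event, the evolution from the first birth onward is that of the original process from its first infection onward.

\subsection{Bridges and Blocks}

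For a particle $v$, let $\T_v$ consist of $v$ and its descendants. Let $\T^v$ be obtained from $\T$ by deleting the strict descendants of $v$. The planted process can be run on either tree, and on $\T_v$ we regard $v$ as the root.

\begin{definition}[Links, bridges and blocks]
A \emph{link} is a pair of particles at distance at least two in $\T$ whose sites are equal or adjacent in $G$. A particle $v\ne\varnothing$ is a \emph{bridge} if no link has exactly one end in $\T_v$. A \emph{head} is a bridge or the root. Deleting the edge from each bridge to its parent cuts $\T$ into \emph{blocks}, each containing exactly one head.
\end{definition}

Links are defined among all particles, realized or not. They depend only on the shape of the tree and on the sites. The two ends of a link always lie in the same block.

\begin{lemma}[Decoupling at a bridge]\label{lem:decouple}
Let $v$ be a bridge.
\begin{enumerate}
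\item[(a)] A particle of $\T^v$ is realized in $\T$ if and only if it is realized in $\T^v$.
\item[(b)] If $v$ is realized, the evolution of $\T_v$ is the planted process on $\T_v$.
\item[(c)] The bridges of $\T^v$ are the bridges of $\T$ that belong to $\T^v$. The bridges of $\T_v$ are the bridges of $\T$ that are strict descendants of $v$.
\end{enumerate}
Parts (a) and (b) remain true under the unplanted rule, and also if one particle is forced to become inactive at a prescribed time in all the trees that contain it.
\end{lemma}

\begin{proof}
The rules involve only particles at equal or adjacent sites. The only such pair with exactly one member in $\T_v$ consists of $v$ and its parent. Thus $\T_v$ influences the other particles only through whether $v$ is realized, which happens exactly when its parent is active at its birth. Conversely, the only influence on $\T_v$ is that the parent contributes one to $n_t(v)$. Parts (a) and (b) follow by induction over the successive births and marks. Part (c) holds because every link lies either inside $\T_v$ or outside it.
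\end{proof}

Let $B$ be the block of the root. Its \emph{exits} are the children of particles of $B$ that are not in $B$; they are bridges. Let $B^+$ be the union of $B$ and its exits, and set
\[
N:=|B^+|,\qquad R:=\max_{v\in B}|v|,\qquad L:=\sum_{v\in B}\ell_v .
\]
The \emph{skeleton} consists of the trees $B$ and $B^+$ and the variables $(\ell_v)_{v\in B}$. By Lemma~\ref{lem:decouple}(c), the block of any head $u$ is the root block of $\T_u$.

For each particle $v$, define the events
\begin{align*}
U_v&:=\{\text{the planted process on $\T^v$ realizes $v$ and no green particle}\},\\
H_v&:=\{\text{the planted process on $\T_v$ realizes a green strict descendant of $v$}\}.
\end{align*}
The event $U_\varnothing$ always holds, and $H_\varnothing=H$. Put
\[
\Gamma:=\E\sum_{v\in\T}\one_{U_v}.
\]

Call a nonnegative functional $F$ of a tree \emph{invariant} if it is unchanged by time shifts and by automorphisms of $G$, and does not depend on the color of the root.

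\begin{lemma}[Branching identities]\label{lem:branch}
Let $F$ be invariant, and let $f_w\ge0$ be a function of the skeleton and of an exit $w$. Then
\begin{align}
\E\sum_{v\in\T}\one_{U_v}F(\T_v)&=\Gamma\,\E F(\T),\label{eq:up}\\
\E\sum_{w\text{ exit}}f_w\,F(\T_w)&\le\kappa\,\E F(\T)\;\E\sum_{w\text{ exit}}f_w,\label{eq:exit}\\
\Gamma&\le1+\kappa\,\E[Z\one_{H^c}].\label{eq:Gamma}
\end{align}
Identity \eqref{eq:up} also holds when its sum and the sum defining $\Gamma$ are both restricted to one generation.
\end{lemma}

\begin{proof}
Condition on $\T^v$ without the clocks of $v$. This determines $U_v$, while $\T_v$ is a fresh copy of $\T$ rooted at the site of $v$. By transitivity, the conditional mean of $F(\T_v)$ is $\E F(\T)$. This proves \eqref{eq:up}.

If $w$ is an exit of $\T$, then by Lemma~\ref{lem:decouple}(c) it is an exit of $\T^w$, and the two trees have the same skeleton. The same conditioning bounds the left side of \eqref{eq:exit} by
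\[
\E F(\T)\;\E\sum_{w\in\T}\one_{\{w\text{ is an exit of }\T^w\}}f_w(\T^w).
\]
The summand is independent of the clocks of $w$. We may therefore insert the factor $\kappa\one_{\{c_w=0\}}$ without changing the expectation. When $c_w=0$ we have $\T^w=\T$, and \eqref{eq:exit} follows. Inserting $\kappa\one_{\{c_v=0\}}$ in the terms $v\neq\varnothing$ of $\Gamma$ gives \eqref{eq:Gamma}.
\end{proof}

A \emph{source} is a green particle of $B^+\setminus\{\varnothing\}$, or an exit $w$ for which $H_w$ holds. Let $Y$ be the number of sources, where an exit satisfying both conditions counts as two.

\begin{lemma}[Sources]\label{lem:sources}
\begin{enumerate}
\item[(a)] Let $v\in B$. Run the planted or unplanted process on $\T_v$, possibly forcing a particle of $B$ to become inactive at some time. If a green strict descendant of $v$ is realized, then $Y\ge1$.
\item[(b)] For every function $f\ge0$ of the skeleton,
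\[
\E[fY]\le3\kappa M\,\E[fN],\qquad \E[Y(Y-1)]\le(3\kappa M)^2\,\E N^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A realized green particle either belongs to $B^+$ or is a strict descendant of a realized exit $w$. In the second case $H_w$ holds by Lemma~\ref{lem:decouple}(b). This proves (a).

The colors are independent of the skeleton, so the green sources contribute at most $q\,\E[fN]$ to $\E[fY]$. By \eqref{eq:exit}, the other sources contribute at most $\kappa M\,\E[fN]$. By \eqref{eq:Mq}, $q+\kappa M\le3\kappa M$.

For pairs of sources we argue in the same way. The colors in $B^+$ are independent of the skeleton and of the events $H_w$ for exits $w$. For two distinct exits, we repeat the proof of \eqref{eq:exit} with both subtrees deleted. This gives $\E[Y(Y-1)]\le(q+\kappa M)^2\E N^2$.
\end{proof}

\subsection{Geometric Lemma}

The spectral radius enters the block decomposition only through the following estimate.

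\begin{lemma}[Nontrivial blocks are rare]\label{lem:block}
If $r_0$ is small enough, then $R<\infty$ almost surely and, uniformly in $a\in\mathcal I$,
\[
\delta:=\E\bigl[2^RN^3\one_{\{R\ge1\}}\bigr]\le Cr^{1/12}.
\]
\end{lemma}

\begin{proof}
We first bound the probability of a link. For $x\in V$ and $k\ge2$, we have $P^k(x,x)\le r^k$ and
\[
P^{k+1}(x,x)=\ip{P\one_x}{P^{k-1}P\one_x}\le r^{k-1}\|P\one_x\|_2^2=r^{k-1}/\Delta .
\]
Consider two independent simple random walks from $x$ whose lengths add up to $k\ge2$. Since $P$ is symmetric, the probability that their endpoints are equal or adjacent is
\begin{equation}\label{eq:link}
P^k(x,x)+\Delta P^{k+1}(x,x)\le r^k+r^{k-1}\le\varphi^k,\qquad\varphi:=\sqrt{2r}.
\end{equation}

Suppose that $R\ge n\ge1$. Then there is a line of descent $\varnothing=v_0,v_1,\dots,v_n$ that contains no bridge. Hence each of its edges lies on the tree path between the two ends of some link. Such a path consists of a segment $v_i,\dots,v_j$ of the line, with $i<j$, and of two side branches, possibly of length zero, that descend from $v_i$ and $v_j$.

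Choose among these segments greedily, longest first, discarding those that share a vertex with a segment already chosen. Each discarded segment meets a chosen one that is at least as long. We thus obtain vertex-disjoint segments that cover at least $n/3$ edges of the line. They are determined by the set of covered edges, for which there are at most $2^n$ possibilities.

Fix this set and the lengths of the side branches, and let $s$ be the sum of these lengths. The line and the side branches form a tree with $n+s$ edges in which each vertex has at most two children. By the formulas for the factorial moments of $c_v$, the expected number of copies of this tree in $\T$ is at most $(2\kappa)^{n+s}$. The required links depend on disjoint sets of steps. Applying \eqref{eq:link} to them in their order along the line shows that they are all present with probability at most $\varphi^{n/3+s}$.

There are at most $n+1$ side branches. If $2\kappa\varphi\le1/2$, summing over their lengths gives
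\[
\Prob(R\ge n)\le2^n(2\kappa)^n\varphi^{n/3}\,2^{n+1}\le\bigl(16\kappa\varphi^{1/3}\bigr)^n .
\]
In particular, $R<\infty$ almost surely when $r_0$ is small.

On $\{R=n\}$, the variable $N$ is at most the number of particles in generations $0,\dots,n+1$. By Minkowski's inequality, generation $k$ has size at most $\|c_\varnothing\|_6^k$ in $L^6$, so this number has $L^6$ norm at most $C^{n+1}$. The Cauchy--Schwarz inequality now yields
\[
\delta\le\sum_{n\ge1}2^nC^{3(n+1)}\bigl(16\kappa\varphi^{1/3}\bigr)^{n/2}\le C\varphi^{1/6}.\qedhere
\]
\end{proof}

Set
\[
\varepsilon:=3\kappa\delta\le Cr^{1/12},
\]
and take $r_0\le10^{-3}$ so small that $\varepsilon\le1/28$ for all $a\in\mathcal I$. On $\{R=0\}$ we have $|B|=1$ and $N=1+c_\varnothing$. Hence
\begin{equation}\label{eq:moments}
\E|B|\le2,\qquad \E N^2\le C,\qquad b_j:=\E\,\#\{w\in B^+:|w|=j\}\le C2^{-j}.
\end{equation}

Given the shape of $\T$ and the sites, $\ell_v$ has mean $(c_v+1)/(1+a)$, so $L$ has conditional mean at most $2N$. Lemma~\ref{lem:sources}(b) therefore gives
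\begin{equation}\label{eq:errors}
\E\bigl[NY\one_{\{R\ge1\}}\bigr]\le\varepsilon M,\qquad
\E\bigl[LNY\one_{\{R\ge1\}}\bigr]\le2\varepsilon M .
\end{equation}
It is essential that both errors are proportional to $M$.

\subsection{Compensated Sums}\label{sub:compensated}

In this subsection $G$ is any infinite, connected, $\Delta$-regular graph, $a>0$ is arbitrary, and the Maki--Thompson process starts from two adjacent spreaders. Write $W:=|\Ran|$.

Let $\nu_s(\iota)$ be the rate of the transition $\iota$ just before time $s$. A \emph{compensated sum} is a process of the form
\[
\mathsf M_t=\sum_{\text{transitions $\iota$ at times }s\le t}f_s(\iota)-\int_0^t\sum_\iota f_s(\iota)\nu_s(\iota)\,ds,
\]
where $f$ is predictable and bounded by a deterministic constant. This constant may depend on $\Delta$ and $a$.

For random variables $X$ and $X'$ that are finite on $\{\tau<\infty\}$, write
\[
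X\sqsubseteq X'\quad\text{if there is a compensated sum with }X-X'\le\mathsf M_\tau\text{ on }\{\tau<\infty\}.
\]
This relation is transitive, is implied by $X\le X'$, and is preserved by sums and by multiplication by positive constants.

Suppose that a process $X_t$ starts at zero, is absolutely continuous between transitions, and has bounded predictable jumps at transitions. Its \emph{drift} is its derivative plus the sum of its possible jumps weighted by their rates. Then $X_t$ differs from the integral of its drift by a compensated sum. At time $\tau$, each of the two is therefore $\sqsubseteq$ the other.

\begin{lemma}[A criterion for survival]\label{lem:criterion}
If $W\sqsubseteq bW$ for some constant $b<1$, then $\Prob(\tau=\infty)>0$.
\end{lemma}

\begin{proof}
Put $h:=(1-b)/4$, and let $\mathsf M$ be a compensated sum with $4hW\le\mathsf M_\tau$ on $\{\tau<\infty\}$. Let $f$ be its integrand, and let $J_t$ be the number of transitions up to time $t$. Since $f$ is bounded, we can choose $z>0$ so small that $e^{z(f-h)}-1\le zf$. Then
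\[
e^{z(\mathsf M_t-hJ_t)}\le\exp\Bigl(z\sum(f-h)-\int_0^t\sum_\iota\bigl(e^{z(f_s(\iota)-h)}-1\bigr)\nu_s(\iota)\,ds\Bigr),
\]
where the first sum runs over the transitions up to time $t$. The right side is a nonnegative local martingale started at one. On $\{\tau<\infty\}$ we have $J_\tau\le2W$, and hence $\mathsf M_\tau-hJ_\tau\ge2h$. Optional stopping gives $\Prob(\tau<\infty)\le e^{-2zh}<1$.
\end{proof}

\section{Proofs of the Survival and Extinction Results}\label{sec:survival}

\subsection{Survival for Small Stifling Rates}\label{sub:small}

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
The first transition is an infection, so we may start from a set $O$ of two adjacent spreaders. Put $\gamma:=10^{-3}$ and $K:=1/a$. The hypotheses read $r\le\gamma$ and $K\ge\gamma^{-2}$.

Let $I_t$ be the informed set, and let $n_t:=\A\one_{I_t}$, so that $n_t\ge1$ on $I_t$. Define the truncated exposure of a vertex $y$ by
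\[
e_t(y):=\min\Bigl\{1,\ \frac1\Delta\int_0^t\one_{\{y\notin I_s\}}(\A\one_{S_s})(y)\,ds\Bigr\}.
\]
Let $u_t(y)$ be the indicator that $y\notin O$ has been infected by time $t$, at a moment when $e(y)<1$. Then $u(y)$ jumps at rate $\dot e(y)$. Set
\[
g:=\A e,\qquad \mu:=\A(u-e).
\]
At all times,
\begin{equation}\label{eq:pointwise}
\one_I\le u+e+\one_O,\qquad g\le n+|\mu| .
\end{equation}

The coordinate $\mu(x)$ jumps by one at rate $\dot g(x)$, and decreases at speed $\dot g(x)$ between jumps. Hence $\mu(x)^2$ has drift $\dot g(x)$, and $\mu(x)^4$ has drift
\[
\bigl(6\mu(x)^2+4\mu(x)+1\bigr)\dot g(x)\le\bigl(8\mu(x)^2+3\bigr)\dot g(x).
\]
The functions above are finitely supported and bounded by $\Delta$, and a transition changes them at no more than $\Delta+1$ vertices. Thus all the processes used below have bounded jumps.

Powers of functions are taken pointwise. Integrals are over $[0,\tau]$, and quantities outside integrals are evaluated at time $\tau$. Define
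\[
\mathcal E:=\Delta\|e\|_2^2,\qquad \mathcal D:=\gamma\mathcal E+W/\gamma,\qquad Q:=\sum_{x\in I}n(x).
\]
The spectral bound and the arithmetic--geometric mean inequality give
\begin{equation}\label{eq:spectral}
\ip eg\le\gamma\mathcal E\le\mathcal D,\qquad \|g\|_2^2\le\gamma^2\Delta\mathcal E,\qquad
\ip ef\le\gamma\mathcal E+\frac{\|f\|_2^2}{\gamma\Delta}\quad\text{for every }f\in\ell^2(V).
\end{equation}

\medskip\noindent\emph{Step 1: The number of informed neighbors.}
We have $\|e\|_1\sqsubseteq\|u\|_1\le W$, and therefore
\[
\|\mu\|_2^2\sqsubseteq\|g\|_1=\Delta\|e\|_1\sqsubseteq\Delta W .
\]
By \eqref{eq:spectral},
\begin{equation}\label{eq:emu}
\ip e\mu\sqsubseteq\mathcal D,\qquad \ip ug=\ip e\mu+\ip eg\sqsubseteq2\mathcal D .
\end{equation}
Since $\A$ has zero diagonal, the process $\ip{u-e}{\mu}$ has zero drift. The pairs that involve $O$ contribute at most $4W$ to $Q$. So \eqref{eq:pointwise} gives
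\begin{equation}\label{eq:Q}
Q\le\ip{u+e}{\A(u+e)}+4W=\ip{u-e}{\mu}+4\ip e\mu+4\ip eg+4W\sqsubseteq12\mathcal D .
\end{equation}

\medskip\noindent\emph{Step 2: Fluctuations seen by the spreaders.}
The drift of $\ip{\mu^2}{g}$ is at least $\ip{\mu^2}{\dot g}$. Consequently,
\[
\|\mu^2\|_2^2\sqsubseteq8\ip{\mu^2}{g}+3\|g\|_1\le\tfrac12\|\mu^2\|_2^2+32\|g\|_2^2+3\|g\|_1 .
\]
Thus $\|\mu^2\|_2^2\sqsubseteq64\gamma^2\Delta\mathcal E+6\Delta W$, and \eqref{eq:spectral} yields $\ip e{\mu^2}\sqsubseteq65\mathcal D$.

The processes $u(x)$ and $\mu(x)$ have no common jump, so $\ip{u-e}{\mu^2}$ has drift $\ip{u-e}{\dot g}\le\ip u{\dot g}$. Since $u$ is nondecreasing, \eqref{eq:emu} gives
\[
\ip u{\mu^2}\sqsubseteq\ip e{\mu^2}+\ip ug\sqsubseteq67\mathcal D .
\]
For $x\in O$, we have $\mu(x)^2\sqsubseteq g(x)\le\|e\|_1\sqsubseteq W$. By \eqref{eq:pointwise}, it follows that $\ip{\one_I}{\mu^2}\sqsubseteq134\mathcal D$.

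The sum of $\mu(x)^2$ over the current stiflers has drift at least $a\sum_{x\in S_t}\mu_t(x)^2$, and at time $\tau$ it equals $\ip{\one_I}{\mu^2}$. Therefore
\begin{equation}\label{eq:fluct}
a\int\sum_{x\in S_t}\mu_t(x)^2\,dt\sqsubseteq134\mathcal D .
\end{equation}

\medskip\noindent\emph{Step 3: The exposure cannot concentrate.}
Set
\[
\Theta:=\int\sum_{x\in S_t}n_t(x)\,dt,\qquad \Xi:=\int|S_t|\,dt .
\]
By time $\tau$ there have been $W$ stiflings and $W-2$ infections. Their compensators are $a\Theta$ and $\Xi-\Theta/\Delta$, respectively. Hence
\begin{equation}\label{eq:counts}
\Theta\sqsubseteq KW,\qquad \Xi\sqsubseteq(1+K/\Delta)W .
\end{equation}
We now use $\Delta\dot e\le\A\one_S$, the symmetry of $\A$, and the bound $2g\le2n+K+a\mu^2$, which follows from \eqref{eq:pointwise}. Together with \eqref{eq:fluct} and \eqref{eq:counts}, they give
\[
\mathcal E=2\Delta\int\ip{e_t}{\dot e_t}\,dt\le2\int\sum_{x\in S_t}g_t(x)\,dt\sqsubseteq2KW+K\Xi+134\mathcal D .
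\]

Suppose that $K\le\Delta$. Since $W/\gamma\le\gamma KW$, the last display gives $\mathcal E\sqsubseteq4.134\,KW+0.134\,\mathcal E$. Hence $\mathcal E\sqsubseteq5KW$ and $\mathcal D\sqsubseteq6\gamma KW$, and \eqref{eq:Q} gives $Q\sqsubseteq72\gamma KW$. If instead $K>\Delta$, we simply use $Q=\ip{\one_I}{\A\one_I}\le\gamma\Delta W$. In both cases,
\begin{equation}\label{eq:Qfinal}
Q\sqsubseteq72\gamma\min\{K,\Delta\}\,W .
\end{equation}

\medskip\noindent\emph{Step 4: Conclusion.}
Let $t_0:=2(1+K/\Delta)$. At most $\Xi/t_0$ vertices remain spreaders for longer than $t_0$. The number of vertices stifled within time $t_0$ of becoming spreaders has compensator at most $at_0Q$. Moreover, $at_0\le4/\min\{K,\Delta\}$. By \eqref{eq:counts} and \eqref{eq:Qfinal},
\[
W\sqsubseteq at_0Q+\Xi/t_0\sqsubseteq\bigl(288\gamma+\tfrac12\bigr)W .
\]
Since $288\gamma<1/2$, Lemma~\ref{lem:criterion} completes the proof.
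\end{proof}

\subsection{Comparison with a Branching Process}

We return to a transitive graph with $r\le r_0$, and to $a\in\mathcal I$.

\begin{proposition}[Location of the transition]\label{prop:location}
If $m(a)>1+\varepsilon$, then $\vartheta(a)>0$. If $m(a)<1-\varepsilon$, then $\vartheta(a)=0$.
\end{proposition}

\begin{proof}
Consider the first mark of the root whose level is at most one plus the number of children born before it. Call the children born before that mark \emph{primary}, and let $\xi$ be their number. Then $\Prob(\xi\ge k)=\prod_{j=1}^k(1+ja)^{-1}$, so $\E\xi=m(a)$.

Let $H'$ be the event that some primary child $w$ is green or satisfies $H_w$. By the branching property,
\[
\Prob(H')=1-\E(1-p)^\xi,\qquad p:=1-(1-q)(1-M).
\]
If $R=0$, all children of the root are bridges. The realized children are then exactly the primary ones, and $H$ occurs if and only if $H'$ does. In general, each of $H$ and $H'$ implies $Y\ge1$, by Lemma~\ref{lem:sources}(a). Thus \eqref{eq:errors} gives
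\[
\bigl|M-1+\E(1-p)^\xi\bigr|\le\varepsilon M .
\]

Let $q\downarrow0$. If $\vartheta(a)=0$, then $M\downarrow0$, and dividing $1-\E(1-M)^\xi\le(1+\varepsilon)M$ by $M$ yields $m(a)\le1+\varepsilon$. If $\vartheta(a)>0$, then the bound $(1-\varepsilon)M\le p\,m(a)$ yields $m(a)\ge1-\varepsilon$.
\end{proof}

\subsection{Comparison with the Original Process}

For the Maki--Thompson process started from a single spreader, set
\[
Z^\circ:=|\Ran|-1,\qquad M^\circ(a,q):=1-\E(1-q)^{Z^\circ}.
\]

\begin{proposition}[Removing the extra neighbor]\label{prop:compare}
For $a\in\mathcal I$ and $q\in(0,1)$, we have $M^\circ(a,q)\asymp M(a,q)$.
\end{proposition}

\begin{proof}
Under the unplanted rule, a green particle is realized with probability $M^\circ/(1+a)$. This event implies $Y\ge1$, so its probability is at most $\E Y\le CM$.

Conversely, with probability $M/(1+a)\ge M/3$, the root has a first child $w$ and $H_w$ holds. The first child is always realized. If it is a bridge, then a green particle is realized, by Lemma~\ref{lem:decouple}(b). If it is not a bridge, then $R\ge1$ and $Y\ge1$, which has probability at most $\varepsilon M$ by \eqref{eq:errors}. Hence $M^\circ/(1+a)\ge(1/3-\varepsilon)M$.
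\end{proof}

\section{Critical Behavior}\label{sec:critical}

\subsection{Differential Inequalities}

The first inequality below replaces the missing monotone coupling.

\begin{proposition}[Differential inequalities]\label{prop:diff}
For $a\in\mathcal I$ and $q\in(0,1/2]$,
\begin{align}
-\partial_aM&\ge\tfrac1{16}\,M\,\partial_qM,\label{eq:A}\\
M-q\,\partial_qM&\le CM^2(1+\partial_qM),\label{eq:B}\\
|\partial_aM|&\le CM/\sqrt q .\label{eq:C}
\end{align}
\end{proposition}

\begin{proof}
\noindent\emph{Step 1: A Russo formula.}
Let $\eta_t$ be the configuration of the planted process. For a configuration $\eta$ with finitely many informed vertices, let $M_a(\eta)$ be the probability that, starting from $\eta$, some later infection is green. Let $\eta^x$ be obtained from $\eta$ by stifling the spreader $x$. We write $n_t(x)$ for $n_t(v)$ when $v$ is the active particle at $x$.

Let $\zeta$ be the first time at which a green particle is realized or no active particle remains. Each infection is green with probability $q$, so the mean number of infections up to time $\zeta$ is $M/q$. The number of stiflings exceeds the number of infections by at most one. By \eqref{eq:Mq},
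\begin{equation}\label{eq:J}
a\,\E\int_0^\zeta\sum_{x\in S_t}n_t(x)\,dt\le1+\frac Mq\le\frac{4M}q .
\end{equation}

Consider the process equal to $M_{a'}(\eta_t)$ before time $\zeta$ and to $\one_H$ from then on. It is a bounded martingale when the stifling rate is $a'$. When the rate is $a$, Dynkin's formula gives
\[
M(a,q)-M(a',q)=(a'-a)\,\E\int_0^\zeta\sum_{x\in S_t}n_t(x)\bigl[M_{a'}(\eta_t)-M_{a'}(\eta_t^x)\bigr]dt .
\]
The same computation from any initial configuration shows that $M_a(\eta)$ is continuous in $a$. By \eqref{eq:J} and dominated convergence,
\begin{equation}\label{eq:russo}
-\partial_aM=\E\int_0^\zeta\sum_{x\in S_t}n_t(x)\bigl[M_a(\eta_t)-M_a(\eta_t^x)\bigr]dt .
\end{equation}

\medskip\noindent\emph{Step 2: Proof of \eqref{eq:C}.}
Take $a'=a$ in the martingale above. Its variance is at most $M$, and is at least the contribution of the stiflings to its quadratic variation. That is,
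\[
a\,\E\int_0^\zeta\sum_{x\in S_t}n_t(x)\bigl[M_a(\eta_t)-M_a(\eta_t^x)\bigr]^2dt\le M .
\]
Applying the Cauchy--Schwarz inequality to \eqref{eq:russo} and using \eqref{eq:J}, we obtain $|\partial_aM|\le2M/(a\sqrt q)$.

\medskip\noindent\emph{Step 3: The terms of the wrong sign.}
Let $H^{v,t}$ be the event that a green particle is realized when, on the same tree, $v$ is forced to become inactive at time $t$. By the Markov property, \eqref{eq:russo} can be written as $-\partial_aM=\Pi^+-\Pi^-$, where
\begin{align*}
\Pi^+&:=\E\sum_{v\in\T}\int_0^\infty\one_{\{v\text{ is active at time }t\}}\,n_t(v)\,\one_{H\setminus H^{v,t}}\,dt,\\
\Pi^-&:=\E\sum_{v\in\T}\int_0^\infty\one_{\{v\text{ is active at time }t\}}\,n_t(v)\,\one_{H^{v,t}\setminus H}\,dt .
\end{align*}
Times after $\zeta$ do not contribute, so both terms are finite by \eqref{eq:J}.

Suppose that $v$ is active at time $t$, that $H^{v,t}$ holds, and that $H$ fails. Let $u$ be the head of the block of $v$. We record three consequences.

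First, $u$ is realized and no green particle is, so $U_u$ holds by Lemma~\ref{lem:decouple}(a).

Second, forcing $v$ to become inactive does not change which particles of $\T^u$ are realized. The green particle realized in the modified process is therefore a strict descendant of $u$. By Lemmas~\ref{lem:decouple}(b) and~\ref{lem:sources}(a), $Y(\T_u)\ge1$.

Third, $R(\T_u)\ge1$. Otherwise $v=u$, and all the children of $v$ are bridges. By Lemma~\ref{lem:decouple}, the modification would then only remove the subtrees of the children born after time $t$, and could not create a realized particle.

A particle adjacent to $v$ is its parent, its child, or linked to it. Hence $n_t(v)\le N(\T_u)$. Also, $v$ is active for a time at most $\ell_v$. Summing over the particles $v$ of each block, and using \eqref{eq:up} and \eqref{eq:errors}, we obtain
\begin{equation}\label{eq:neg}
\Pi^-\le\E\sum_{u\in\T}\one_{U_u}\bigl(LNY\one_{\{R\ge1\}}\bigr)(\T_u)\le2\varepsilon\,\Gamma M .
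\end{equation}

\medskip\noindent\emph{Step 4: The contribution of the heads.}
Suppose that $v$ is a head and that $U_v\cap H_v$ holds. By Lemma~\ref{lem:decouple}, $v$ is realized and $H$ holds. At every time $t$ between the birth of $v$ and the birth of its first child, $v$ is active and $H^{v,t}$ fails.

Given that $v$ has a child, the length of this time interval is exponential with rate $1+a\le3$. It is independent of the shape of $\T$ and of the sites, which determine whether $v$ is a head. It is also independent of $\T^v$ without the clocks of $v$, which determines $U_v$, and of the subsequent evolution of the planted process on $\T_v$, which determines $H_v$. By \eqref{eq:up},
\[
3\Pi^+\ge\E\sum_{v\text{ head}}\one_{U_v}\one_{H_v}=\Gamma M-\E\sum_{v\text{ not a head}}\one_{U_v}\one_{H_v}.
\]

Let $v$ contribute to the last sum, and let $u$ be the head of its block. Then $R(\T_u)\ge1$, and $Y(\T_u)\ge1$ by Lemma~\ref{lem:sources}(a). Moreover, $u$ is a head of $\T^v$, because deleting particles creates no links. Applying Lemma~\ref{lem:decouple}(a) in $\T^v$, we see that $U_v$ implies $U_u$. Each $u$ arises from at most $N(\T_u)$ particles $v$. Therefore
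\[
\E\sum_{v\text{ not a head}}\one_{U_v}\one_{H_v}\le\Gamma\,\E\bigl[NY\one_{\{R\ge1\}}\bigr]\le\varepsilon\,\Gamma M .
\]
Combining this with \eqref{eq:neg} and $\varepsilon\le1/28$ gives
\begin{equation}\label{eq:main}
-\partial_aM\ge\Bigl(\frac{1-\varepsilon}3-2\varepsilon\Bigr)\Gamma M\ge\frac14\,\Gamma M .
\end{equation}

On $H^c$, every realized particle lies in the block of a head $u$ for which $U_u$ holds. By \eqref{eq:up} and \eqref{eq:moments},
\begin{equation}\label{eq:chi}
(1-q)\,\partial_qM=\E[Z\one_{H^c}]\le\Gamma\,\E|B|\le2\Gamma .
\end{equation}
Since $q\le1/2$, inequalities \eqref{eq:main} and \eqref{eq:chi} prove \eqref{eq:A}.

\medskip\noindent\emph{Step 5: Proof of \eqref{eq:B}.}
The probability that exactly one realized particle is green equals $q\,\partial_qM$. So $M-q\,\partial_qM$ is the probability that at least two are green. On that event, let $u$ be the head of largest generation of which all realized green particles are strict descendants. Then $U_u$ holds.

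As in Lemma~\ref{lem:sources}(a), each realized green particle gives a source of $\T_u$, namely itself or the exit from which it strictly descends. If all of them gave the same source, they would all be strict descendants of one exit, contradicting the choice of $u$. Hence $Y(\T_u)\ge2$. By \eqref{eq:up}, Lemma~\ref{lem:sources}(b) and \eqref{eq:moments},
\[
M-q\,\partial_qM\le\Gamma\,\E[Y(Y-1)]\le C\,\Gamma M^2 .
\]
Finally, $\Gamma\le1+\kappa\,\partial_qM$ by \eqref{eq:Gamma} and the equality in \eqref{eq:chi}.
\end{proof}

\subsection{The Critical Point of the Planted Process}

By \eqref{eq:A}, the function $\vartheta$ is nonincreasing on $\mathcal I$. Define
\[
a_c:=\sup\{a\in\mathcal I:\vartheta(a)>0\}.
\]
Proposition~\ref{prop:location} shows that
\begin{equation}\label{eq:ac}
|a_c-a_*|\le Cr^{1/12}.
\end{equation}
Decreasing $r_0$ if necessary, we may assume that $a_c\in[0.6,0.7]$.

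\begin{proposition}[Near-critical estimates]\label{prop:planted}
We have $M(a_c,q)\asymp\sqrt q$ for $q\in(0,1/2]$. In particular, $\vartheta(a_c)=0$. If $a\in\mathcal I$ and $a>a_c$, then $\E Z<\infty$. If $0<|a-a_c|\le1/4$, then
\[
\vartheta(a)\asymp a_c-a\quad\text{for }a<a_c,\qquad\qquad \E Z\asymp(a-a_c)^{-1}\quad\text{for }a>a_c .
\]
\end{proposition}

\begin{proof}
Inequalities \eqref{eq:A} and \eqref{eq:C} give $\partial_qM\le C/\sqrt q$. For $a>a_c$ we have $\vartheta(a)=0$, and integration yields $M\le C\sqrt q$.

Inequality \eqref{eq:B} reads $\partial_q(q/M)\le C(1+\partial_qM)$. For $a<a_c$ we have $q/M\to0$ as $q\downarrow0$. Integration and \eqref{eq:Mq} then yield $q/M\le C(q+M)\le CM$.

The constants do not depend on $a$, and $M$ is continuous in $a$. Letting $a$ tend to $a_c$ from each side proves that $M(a_c,q)\asymp\sqrt q$.

Next, \eqref{eq:C} bounds $|\partial_a\log M|$ by $C/\sqrt q$. For $0<|a-a_c|\le1/4$ and $q=(a-a_c)^2$, it follows that
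\[
M(a,q)\asymp M(a_c,q)\asymp|a-a_c| .
\]
Since $\vartheta(a)\le M(a,q)\le q\,\E Z$, this proves the upper bound on $\vartheta$ and the lower bound on $\E Z$.

For the two remaining bounds, fix $a<a'$ in $\mathcal I$ and $q\le1/4$. Put $b:=M(a,q)$ and
\[
\psi(s):=M\bigl(s,\,q+b(s-a)/16\bigr),\qquad a\le s\le a'.
\]
By \eqref{eq:A}, $\psi'\le(b-\psi)\,\partial_qM/16$. Thus $\psi'\le0$ whenever $\psi\ge b$. Since $\psi(a)=b$, we conclude that
\begin{equation}\label{eq:char}
M\bigl(a',\,b(a'-a)/16\bigr)\le\psi(a')\le b .
\end{equation}

Take $a=a_c$ in \eqref{eq:char} and let $q\downarrow0$, so that $b\downarrow0$. Since $M(a',q')/q'\to\E Z$ as $q'\downarrow0$, we obtain $\E Z\le16/(a'-a_c)$ at the parameter $a'$.

Finally, take $a<a'=a_c$ and let $q\downarrow0$, so that $b\to\vartheta(a)>0$. Then \eqref{eq:char} gives $c\sqrt{\vartheta(a)(a_c-a)}\le\vartheta(a)$, that is, $\vartheta(a)\ge c(a_c-a)$.
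\end{proof}

\subsection{Exponential Decay}

\begin{proposition}[Radius in the subcritical phase]\label{prop:decay}
Let $a\in\mathcal I$ with $a>a_c$. Under both the planted and the unplanted rule, the probability that a particle of generation $k$ is realized decays exponentially in $k$.
\end{proposition}

\begin{proof}
We take $q=0$, so that no particle is green. Let $h(k)$ be the probability in question for the planted process, with $h(k):=1$ for $k\le0$. Set $\Gamma_i:=\E\sum_{|v|=i}\one_{U_v}$. By \eqref{eq:Gamma} and Proposition~\ref{prop:planted}, $\sum_i\Gamma_i<\infty$.

Let $k>n\ge1$, and suppose that a particle $v$ of generation $k$ is realized. Let $u$ be the last head of generation at most $n$ on the line of descent of $v$. Then $U_u$ holds. Let $w$ be the last particle of this line that belongs to the block of $u$ or is one of its exits.

Either $w=v$, or $w$ is an exit and the planted process on $\T_w$ realizes $v$. In both cases $|w|>n$, by the choice of $u$. Applying \eqref{eq:up} and \eqref{eq:exit} generation by generation gives
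\[
h(k)\le\sum_{l>n}\omega_l\,h(k-l),\qquad \omega_l:=\kappa\sum_{i\le n}\Gamma_i\,b_{l-i}.
\]

By \eqref{eq:moments}, $\sum_{l>n}\omega_l\le C\sum_{i\le n}\Gamma_i2^{i-n}$, which tends to zero as $n\to\infty$. Fix $n$ so that $\sum_{l>n}\omega_l<1$. Since $\omega_l=O(2^{-l})$, there is $z\in(1,2)$ with $\sum_{l>n}\omega_lz^l\le1$. Induction on $k$ now gives $h(k)\le z^{n-k}$ for every integer $k$.

Under the unplanted rule, we decompose according to the last particle of the line that lies in $B^+$. This bounds the probability by $\kappa\sum_jb_j\,h(k-j)$, which is $O(z^{-k})$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:exponents}]
Set $\rho_c:=a_c\Delta$. Part (iii) of Theorem~\ref{thm:main} is \eqref{eq:ac}. For parts (i) and (ii), we consider three ranges of $a=\rho/\Delta$.

If $a<10^{-6}$, the rumor survives with positive probability by Theorem~\ref{thm:survival}.

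If $a>2$, the construction of Subsection~\ref{sub:tree} still applies, and $\T$ is a Galton--Watson tree with mean offspring $1/a<1/2$. The range is contained in the set of sites of $\T$, conditioned on the root having a child. It therefore has finite mean, and its radius has an exponential tail.

Suppose that $a\in\mathcal I$. Letting $q\downarrow0$ in Proposition~\ref{prop:compare}, before and after dividing by $q$, gives
\[
\theta(\rho)\asymp\vartheta(a),\qquad \chi(\rho)-1\asymp\E Z .
\]
Part (i), the finiteness of $\chi$ in part (ii), and the first two estimates of Theorem~\ref{thm:exponents} now follow from the definition of $a_c$ and Proposition~\ref{prop:planted}. A particle at distance $n$ from $o$ has generation at least $n$, so Proposition~\ref{prop:decay} completes part (ii).

It remains to estimate the tail at $\rho_c$, where $M^\circ(a_c,q)\asymp\sqrt q$ by Propositions~\ref{prop:compare} and~\ref{prop:planted}. For $n\ge2$,
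\[
\Prob(Z^\circ\ge n)\le\frac{M^\circ(a_c,1/n)}{1-e^{-1}}\le Cn^{-1/2}.
\]
Summing this bound gives $\E[Z^\circ\one_{\{Z^\circ<n\}}]\le C\sqrt n$. Hence, for every $q\le1/2$ and $n\ge1$,
\[
c\sqrt q\le M^\circ(a_c,q)\le\Prob(Z^\circ\ge n)+Cq\sqrt n .
\]
Taking $q=b/n$, with $b>0$ a sufficiently small universal constant, yields $\Prob(Z^\circ\ge n)\ge cn^{-1/2}$. Since $|\Ran|=Z^\circ+1$, the proof is complete.
\end{proof}

\end{document}
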